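# Modulated periodic data for the planar cubic NLS: critical amplitude and all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faou and Mouzard computed the first nonlinear correction for the cubic Schrödinger equation on $\mathbb R^2$ with very small, Gaussian-truncated periodic data, in two separated time windows. We describe the solution at all times, and at amplitudes where the nonlinear effect is of order one. The flow factorizes into Euclidean scattering, a continuous resonant equation with transport, and the self-interaction of separated beams. On the torus, we derive the continuous resonant equation under the optimal smallness condition and identify its modification at the critical size. We also close the gap between the two windows for random phases.

## 1. Introduction

### 1.1 Setting

Let $\mathbb Z_L^2=L^{-1}\mathbb Z^2$, $0\le h\le 1/L$ and $f_0\in\mathcal S(\mathbb R^2_k\times\mathbb R^2_y)$. We study
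$$
i\partial_tu+\Delta u=|u|^2u,\qquad u(0)=\varepsilon\,\mathcal If_0,\qquad \mathcal Ig(x):=\sum_{K\in\mathbb Z_L^2}g(K,hx)e^{iK\cdot x}. \tag{1}
$$
The data of [FM] are $f_0=\eta(k)e^{-|y|^2/2}$. The case $h=0$ is the torus of side $2\pi L$. Put $v=e^{-it\Delta}u$ and
$$
\langle v\rangle_{K,\sigma}=(2\pi)^{-2}\int e^{-|k-K|^2/2\sigma^2}\,\hat v(k)\,dk .
$$
The amplitude and the observable of [FM] are both $(2\pi)^2$ times ours.

For $H\in\mathcal S(\mathbb R^2\times\mathbb R^2)$ set
$$
R_H(t)=\iint e^{2itA\cdot B}H\,dA\,dB,\qquad \mathfrak s(H)=\frac1{2\pi}\int_{\mathbb R}R_H=\iint\delta(2A\cdot B)H\,dA\,dB .
$$
The continuous resonant (CR) operator is
$$
\mathcal T(\eta)(k)=\mathfrak s(H_k),\qquad H_k(A,B)=\eta(k+A)\overline{\eta(k+A+B)}\eta(k+B).
$$
Throughout, $\gamma=2L^2\log L/\zeta(2)$.

### 1.2 Previous results

**On the plane.** Faou and Mouzard [FM, Theorems 1.1 and 1.2] assume
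$$
hL^{4+\delta_0}\le1,\qquad hL\ll\sigma\le h^{3/4},\qquad \varepsilon\ll h^2/L .
$$
They compute the first correction to $\langle v\rangle_{K,\sigma}$, and the kinetic correction to its variance under random phases, for
$$
L^\delta\le t\le L^{1-\delta}\qquad\text{and}\qquad L^{2+\delta}\le t\le (hL^\delta)^{-1}.
$$
They leave the range $L\ll t\ll L^2$ open. In their regime the nonlinear effect tends to zero.

**On the torus.** Faou, Germain and Hani [FGH] derived the equation $i\partial_sG=\mathcal T(G)$ for $\varepsilon^2L^4\le L^{-2-\delta}$. The best range I know is $\varepsilon^2L^4\le L^{-\delta}$, due to Buckmaster, Germain, Hani and Shatah [BGHS1]. They also identify the correction of order $1/\log L$.

**Related work.** For a fixed lattice, Carles, Dumas and Sparber [CDS] derived resonant systems with transport. Herr and Kwak [HK] proved a lossless Strichartz estimate on the time scale $L^2/\log L$ and global well-posedness on $\mathbb T^2$, and built a particular approximate solution showing sharpness. For random data on tori, kinetic sums at times $t\le L^{2-\delta}$ are studied in [BGHS2, DH], and Deng and Hani reach the kinetic time in dimensions $d\ge3$.

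### 1.3 Results

Define three flows $\Phi^i_t:g(0)\mapsto g(t)$ on functions of $(k,y)$.

1. **Euclidean flow.** The function $w=\int g(t,k,y)e^{ik\cdot x-it|k|^2}dk$ solves
$$i\partial_tw+\Delta_xw=\varepsilon^2L^4|w|^2w.$$
2. **CR flow with transport.** The function $G(t,k,y)=g(t,k,y-2htk)$ solves
$$i(\partial_t+2hk\cdot\nabla_y)G=\varepsilon^2\gamma\,\mathcal T(G),$$
where $\mathcal T$ acts in $k$.
3. **Beam flow.** The function $w=e^{ih^2t\Delta_y}g$ solves
$$i\partial_tw+h^2\Delta_yw=\varepsilon^2|w|^2w.$$

Let $(c_i,\omega_i)=(L^4,1),(\gamma,h),(1,h^2)$ for $i=1,2,3$. Flow $i$ acts on the time scale $1/\omega_i$, with total strength $\kappa_i=\varepsilon^2c_i/\omega_i$. Put
$$
\Lambda(t)=\varepsilon^2\sum_{i=1}^3c_i\min(t,\omega_i^{-1}),\qquad \bar t=\min(t,h^{-1}),
$$
$$
\ell(t)=\log\big(2+\min(L,L^2/t)\big),\qquad d(t)=L^3\min(t,1)+L^2\,\bar t\,\ell(\bar t).
$$
The function $t\ell(t)$ is increasing. Distinguishing whether $\bar t\ge L^2/\log^2L$ or not gives, for large $L$,
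$$
\varepsilon^2d(t)\lesssim\frac{\log\log L}{\log L}\,\Lambda(t). \tag{2}
$$
The norms $\|\cdot\|_j$, defined in §2, generate the Schwartz topology.

**Theorem 1.** *Fix $f_0\in\mathcal S$ and $M,M'\ge1$, and let $L\ge L_0(f_0,M,M')$. Let $0\le h\le1/L$, $\varepsilon>0$ and $T\in(0,\infty]$ satisfy $\Lambda(T)\le M$. Assume that*
$$
\Phi^2_t\Phi^1_Tf_0\ \text{ exists and }\ \|\Phi^2_t\Phi^1_Tf_0\|_0\le M'\quad\text{for }0\le t\le T. \tag{H}
$$
*Then $v(t)=\varepsilon\mathcal If(t)$ on $[0,T]$, where for every $j$*
$$
\|f(T)-\Phi^3_T\Phi^2_T\Phi^1_Tf_0\|_j\lesssim\varepsilon^2d(T)\lesssim\frac{\log\log L}{\log L}\,\Lambda(T).
$$
*The constants depend only on $f_0,M,M',j$.*

*Moreover, there is $c=c(f_0,M)>0$ such that (H) holds automatically, with $M'=M'(f_0,M)$, whenever $hT\le c$ or $\kappa_2\le c$.*

Thus the theorem is unconditional in the whole time range of [FM]. There it allows $\varepsilon\sim h^{1/2}/(L\sqrt{\log L})$ in place of $\varepsilon\ll h^2/L$.

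For $T=\infty$ it describes the scattering state. For example, $h=1/\gamma$ and $\varepsilon^2=ch^2$ give $\kappa_2=\kappa_3=c$, with data of mass comparable to $L^2$.

When $\Lambda\to0$, we obtain [FM, Theorem 1.1] with no restriction to time windows.

**Corollary 2.** *Let $f_0=\eta(k)e^{-|y|^2/2}$ with $\eta\in\mathcal S$. Suppose that $L\to\infty$, $0<h\ll\sigma\ll1/L$, $t\in(0,\infty]$ and $\Lambda(t)\to0$. Then, uniformly in $K\in\mathbb Z_L^2$,*
$$
\langle v(t)-v(0)\rangle_{K,\sigma}=-i\varepsilon^3\int_0^t\Big[L^4R_{H_K}(s)+\gamma\,\mathfrak s\big(e^{-4h^2s^2(|A|^2+|B|^2)}H_K\big)+\frac{|\eta(K)|^2\eta(K)}{(1+2ih^2s)(1-6ih^2s)}\Big]ds+o(\varepsilon\Lambda(t)).
$$
*In particular, throughout $1\ll t\ll1/h$, this equals*
$$
\varepsilon^3\Big[-i(\pi L^4+\gamma t)\,\mathcal T(\eta)(K)+L^4\,\mathrm{p.v.}\!\iint\frac{H_K}{2A\cdot B}\,dA\,dB+o(L^4+\gamma t)\Big]. \tag{3}
$$

So the transition between the two regimes of [FM] takes place at $t\sim L^2/\log L$. (The second formula of [FM, Theorem 1.1] has an extra factor $\pi$, which does not appear in its proof.)

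**Corollary 3 (torus).** *Let $h=0$, $\eta\in\mathcal S$ and $\kappa=\varepsilon^2L^4\le M$. Write $u=\varepsilon\sum_Ka_K(t)e^{iK\cdot x-it|K|^2}$, with $a_K(0)=\eta(K)$. Let $\eta_+=\Phi^1_\infty\eta$ be the Euclidean scattering state, and let $i\partial_sG=\mathcal T(G)$, $G(0)=\eta_+$. Then for large $L$ and $1\le t\le M/(\varepsilon^2\gamma)$,*
$$
\sup_K\,\langle K\rangle^j\,|a_K(t)-G(\varepsilon^2\gamma t,K)|\lesssim_{\eta,M,j}\frac\kappa t+\frac{\log(2+\kappa\log L)}{\log L}.
$$
*The usual CR approximation, with $G(0)=\eta$, therefore holds whenever $\kappa\to0$, at any rate. For Gaussian $\eta$ it fails for every sufficiently small fixed $\kappa>0$.*

For random phases, put $n=|\eta|^2$. Let $n_0,n_1,n_2,n_3$ be its values at $K,\ K+A,\ K+A+B,\ K+B$. The wave kinetic operator is
$$
\mathcal K(n)(K)=\mathfrak s(Q_K),\qquad Q_K=n_1n_2n_3-n_0n_2n_3+n_0n_1n_3-n_0n_1n_2 .
$$

**Theorem 4.** *Let $\eta\in C_c^\infty$ and $u(0)=\varepsilon e^{-h^2|x|^2/2}\sum_K\eta(K)e^{i\theta_K}e^{iK\cdot x}$, with independent uniform phases $\theta_K$. Assume $0<hL\le\sigma\le h^{3/4}$, $L\to\infty$, $1\ll t\ll1/h$, and $\varepsilon^2L^4t\le c$ for a small $c=c(\eta)$. Then, uniformly in $K$,*
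$$
\mathbb E|\langle v(t)\rangle_{K,\sigma}|^2-\mathbb E|\langle v(0)\rangle_{K,\sigma}|^2=\varepsilon^6(4\pi L^4t+2\gamma t^2)\big(\mathcal K(n)(K)+o(1)\big)+O(\varepsilon^4h^2L^2t^2).
$$

This covers both windows of the variance formula in [FM, Theorem 1.2] and the gap between them. Our numerical constants differ from those printed there. The last term bounds the $\varepsilon^4$ term that [FM] leave unevaluated, and it is negligible when $h\le\varepsilon$.

Two limitations remain. Theorem 4 is perturbative and does not reach the kinetic time. I also do not prove large-data global regularity for flow 2, which is why (H) appears.

**Method.** We write (1) as an ODE whose cubic term is given by an oscillatory kernel. By a positivity argument, the size of this term on a wave-packet space is controlled by the value of the kernel on a single Gaussian. Asymptotics for the first Picard iterate then control the full nonlinear problem, with no loss of $L^\delta$.

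## 2. Wave-packet estimates

On any $\mathbb R^d$, let $\phi(x)=e^{-|x|^2/2}$ and $\phi_z(x)=e^{i\xi_0\cdot x}\phi(x-x_0)$, where $z=(x_0,\xi_0)$. For a function $F$ and a tempered distribution $m$, put
$$
\|F\|_j=\int\langle z\rangle^j|(F,\phi_z)|\,dz,\qquad [m]_j=\sup_z\,\langle z\rangle^{-j}|m(\phi_z)|,\qquad [m]=[m]_0 .
$$
These are Feichtinger's modulation norms. We use the following standard facts [Gr, Chapters 3 and 11]:

- The norms $\|\cdot\|_j$ define Banach spaces and together generate the topology of $\mathcal S$.
- The inversion formula $F=C_d\int(F,\phi_z)\phi_z\,dz$ holds.

In particular $|m(F)|\lesssim[m]_j\|F\|_j$. Conversely, a bound on $m(F)$ by finitely many Schwartz seminorms gives the same bound on $[m]_j$ for some $j$.

Write $g(k,y)=\int\tilde g(k,\xi)e^{i\xi\cdot y}d\xi$. The map $g\mapsto\tilde g$ preserves each $\|\cdot\|_j$ up to a constant. For $m\in\mathcal S'(\mathbb R^4\times\mathbb R^4)$, define $\mathcal N[m]$ by
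$$
\widetilde{\mathcal N[m](g_1,g_2,g_3)}(p)=m\Big((P,Q)\mapsto\tilde g_1(p+P)\,\overline{\tilde g_2(p+P+Q)}\,\tilde g_3(p+Q)\Big).
$$
We abbreviate $\mathcal N[m](g)=\mathcal N[m](g,g,g)$.

**Lemma 5.** *For $j,j_0\ge0$,*
$$
\|\mathcal N[m](g_1,g_2,g_3)\|_j\lesssim[m]_{j_0}\sum_i\|g_i\|_{j+j_0}\prod_{l\ne i}\|g_l\|_0 .
$$

*Proof.* First take $\tilde g_i=\phi_{z_i}$. The linear map $(p,P,Q)\mapsto(p+P,p+P+Q,p+Q)$ is invertible. So the product $F(p,P,Q)$ of the three factors is, up to a unimodular constant, a fixed Gaussian translated in phase space by a vector $Z$ linear in $(z_1,z_2,z_3)$. Hence
$$
|(F,\phi_z\otimes\phi_{z'})|\lesssim e^{-c|(z,z')-Z|^2}.
$$
By inversion, the output is $C\iint(F,\phi_z\otimes\phi_{z'})\,m(\phi_{z'})\,\phi_z\,dz\,dz'$. Since $\|\phi_z\|_j\lesssim\langle z\rangle^j$, its norm is at most $C[m]_{j_0}\sum_i\langle z_i\rangle^{j+j_0}$. Now expand general $\tilde g_i$ by the inversion formula. ∎

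**Lemma 6 (positivity).** *Let $X\subset\mathbb R^d$ be a product of copies of $\mathbb R$, $L^{-1}\mathbb Z$ and $\{0\}$, with Lebesgue or counting measure on each factor. Let $S$ be a real symmetric matrix, and let $m(F)=\int_X\int_Xe^{iP\cdot SQ}F(P,Q)\,dP\,dQ$. Then $[m]=m(\phi)$.*

*Proof.* We use the classical inequality
$$
\Big|\int_Xe^{i\xi\cdot Q}\phi(Q-Q_0)\,dQ\Big|\le\int_Xe^{i\xi\cdot Q}\phi(Q)\,dQ=:\psi(\xi). \tag{4}
$$
It is clear for $\mathbb R$ and $\{0\}$. For $L^{-1}\mathbb Z$ it follows from Poisson summation, because $\hat\phi>0$. It then extends to products.

Applying (4) in $Q$ gives, for suitable $P_0,\xi_0$,
$$
|m(\phi_z)|\le\int_X\phi(P-P_0)\psi(SP+\xi_0)\,dP=\int_Xe^{i\xi_0\cdot Q}\phi(Q)\int_Xe^{iP\cdot SQ}\phi(P-P_0)\,dP\,dQ .
$$
Applying (4) in $P$ bounds this by $\int_X\phi(Q)\psi(SQ)\,dQ=m(\phi)$. ∎

We will also use the following Gaussian integral over $\mathbb R^2\times\mathbb R^2$:
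$$
\Big|\iint e^{2i\rho a\cdot b+i\alpha\cdot a+i\beta\cdot b}\phi(a,b)\,da\,db\Big|=\frac{(2\pi)^2}{D}e^{-(|\alpha|^2+|\beta|^2)/2D},\qquad D=1+4\rho^2. \tag{5}
$$
In particular, $|R_H(t)|\lesssim\langle t\rangle^{-2}\|H\|_0$.

Call a measurable family $\nu_t$ of distributions a *kernel* if $[\nu_t]$ is integrable in $t$. By Lemma 5, the equation $i\dot g=\mathcal N[\nu_t](g)$ is a locally well-posed ODE in each norm $\|\cdot\|_j$. Its solution exists on the whole interval if $\|g(0)\|_0^2\int[\nu_t]\,dt$ is small.

**Lemma 7 (stability).** *Let $\nu,\nu'$ be kernels on $[0,T]$ with $\int([\nu_t]+[\nu'_t])\,dt\le M$. Let $i\dot g=\mathcal N[\nu_t](g)$, with $\sup_t\|g\|_0\le M$ and with $g(0)$ in a bounded set $\mathcal B\subset\mathcal S$.*

*(a) The solution $g$ is bounded in $\mathcal S$, and $\|\dot g(t)\|_j\lesssim[\nu_t]$.*

*(b) If $\delta=\sup_t\big[\int_0^t(\nu'-\nu)\big]_{j_0}$ is small enough in terms of $M,\mathcal B,j_0$, then the solution of $i\dot f=\mathcal N[\nu'_t](f)$, $f(0)=g(0)$, exists on $[0,T]$, and $\sup_t\|f-g\|_j\lesssim\delta$ for every $j$.*

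*The constants depend only on $M,\mathcal B,j,j_0$.*

*Proof.* Lemma 5 gives $\|\dot g\|_j\lesssim[\nu_t]\|g\|_0^2\|g\|_j$. Gronwall's inequality proves (a).

For (b), put $X_t=\int_0^t(\nu'-\nu)$. Then
$$
i(f-g)(t)=\int_0^t\big(\mathcal N[\nu'_s](f)-\mathcal N[\nu'_s](g)\big)ds+\int_0^t\mathcal N[\dot X_s](g)\,ds .
$$
Integrate the last term by parts. By Lemma 5 and (a), its $j$-norm is at most
$$
C\delta\,\sup\|g\|_{j+j_0}^2\Big(\sup\|g\|_{j+j_0}+\int\|\dot g\|_{j+j_0}\Big)\lesssim\delta .
$$
For $j=0$, Gronwall's inequality and a continuity argument give existence of $f$ and $\|f-g\|_0\lesssim\delta$. Part (a) then applies to $f$, and Gronwall's inequality in $\|\cdot\|_j$ finishes the proof. ∎

## 3. The lattice sum at all times

Let $\Theta_H(t)=\sum_{A,B\in\mathbb Z_L^2}e^{2itA\cdot B}H(A,B)$.

**Proposition 8.** *For all real $L\ge1$ and $t>0$,*
$$
\int_0^t\Theta_H=L^4\int_0^tR_H+\gamma t\,\mathfrak s(H)+O\big(L^2t\,\ell(t)\big).
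$$
*The constant is controlled by finitely many Schwartz seminorms of $H$.*

*Proof.* The case $L<2$ is trivial, so let $L\ge2$. Step 1 is a version of the classical expansion of a theta sum near a cusp (compare [Ma]).

**Step 1: a pointwise formula.** Fix $s$, and put $\alpha=s/(\pi L^2)$ and $\check H(A,\xi)=\int H(A,B)e^{2\pi i\xi\cdot B}dB$. Poisson summation in $B$ gives
$$
\Theta_H(s)=L^2\sum_{a,b\in\mathbb Z^2}\check H\big(a/L,\,L(\alpha a-b)\big)=L^2\sum_{x,x'\in\Gamma}W(x,x').
$$
Here $W(x,x')=\check H\big((x_1,x_1'),(x_2,x_2')\big)$, and
$$
\Gamma=\{(q/L,\,L(q\alpha-p)):q,p\in\mathbb Z\}
$$
is a lattice of covolume one.

Suppose the centred disc of radius $r\ge1$ contains two independent vectors of $\Gamma$. A reduced basis then spans a fundamental cell of diameter at most $2r$, so the disc contains $O(r^2)$ lattice points. Hence, in all cases, this disc contains $O(r^4)$ independent pairs and $O(r^2)$ primitive vectors. In particular, the independent pairs contribute $O(1)$ to $\sum W$, uniformly in $\Gamma$. So does the zero pair.

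Every other pair has the form $(b_1x,b_2x)$, with $b\in\mathbb Z^2\setminus\{0\}$ and $x$ primitive and unique up to sign. The vectors with $|x|\ge1$ contribute at most $C\sum_{x,b}(|x||b|)^{-5}=O(1)$.

Since the covolume is one, there is at most one primitive $\pm x$ with $|x|<1$. It corresponds to a reduced fraction $p/q$ with $1\le q<L$. The function $b\mapsto\check H(x_1b/|x|,x_2b/|x|)$ is bounded in $\mathcal S$, so Poisson summation gives
$$
\sum_{b\ne0}\check H(x_1b,x_2b)=\int\check H(x_1b,x_2b)\,db+O(1)=x_1^{-2}R_H(\pi x_2/x_1)+O(1).
$$

The condition $|x|<1$ says that $s$ lies in the open interval $J_{p/q}$ with centre $s_{p/q}=\pi L^2p/q$ and half-length $\pi(L^2/q^2-1)^{1/2}$. These intervals are therefore disjoint, and
$$
\Theta_H(s)=\sum_{p/q,\ q<L}\frac{L^4}{q^2}R_H(s-s_{p/q})\mathbf 1_{J_{p/q}}(s)+O(L^2).
$$

**Step 2: integration.** Outside $J_{p/q}$ we have $\langle s-s_{p/q}\rangle\ge L/q$. So the indicator of $J_{0/1}$ can be dropped at a pointwise cost $O(L^2)$. For the same reason,
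$$
\int_{J_{p/q}}R_H(s-s_{p/q})\,ds=2\pi\mathfrak s(H)+O(q/L).
$$

Put $\theta=t/(\pi L^2)$. On $J_{p/q}$ we have $|q\alpha-p|<1/2$. Hence any interval other than $J_{0/1}$ that meets $[0,t]$ has $1\le p\le2q\theta$. The errors $O(q/L)$ therefore contribute at most
$$
C\sum_{q<L}q\theta\cdot\frac{L^4}{q^2}\cdot\frac qL\lesssim L^4\theta\lesssim L^2t .
$$
At most one of these intervals contains $t$. Including or omitting it costs $O(L^4/q^2)=O(L^4\theta)$.

It remains to evaluate $2\pi L^4\mathfrak s(H)\,\Sigma$, where, by Möbius inversion,
$$
\Sigma=\sum_{q<L}\frac{\#\{1\le p\le q\theta:(p,q)=1\}}{q^2}=\sum_{e<L}\frac{\mu(e)}{e^2}\sum_{q<L/e}\frac{\lfloor q\theta\rfloor}{q^2}.
$$
Replacing $\lfloor q\theta\rfloor$ by $q\theta$ costs at most $C\sum_{q<L}q^{-2}\min(q\theta,1)\lesssim\theta\ell(t)$. Thus $\Sigma=\theta\log L/\zeta(2)+O(\theta\ell(t))$, which proves the claim. ∎

We need a rescaled form. Put
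$$
\mathcal D_t(H)=\Theta_H(t)-L^4R_H(t)-\gamma\,\mathfrak s(H).
$$
Suppose that $1\le r\le L$ and that $H^r=H(\cdot/r)$ is bounded in $\mathcal S$. The sum $\Theta_H(t)$ equals the corresponding sum for $H^r$ over $\mathbb Z^2_{L/r}$ at time $t/r^2$. Also $R_{H^r}(t/r^2)=r^4R_H(t)$ and $\mathfrak s(H^r)=r^2\mathfrak s(H)$. Proposition 8 with $L/r$ in place of $L$ gives
$$
\Big|\int_0^t\mathcal D_s(H)\,ds\Big|\lesssim L^2r^{-2}\,t\,\big(\ell(t)+\log r\big). \tag{6}
$$

## 4. The exact kernel

Write $P=(A,a)$ and $Q=(B,b)$. Define
$$
\begin{aligned}
m_t(F)&=\sum_{A,B\in\mathbb Z_L^2}\iint e^{2it(A+ha)\cdot(B+hb)}F\,da\,db,\\
m^1_t(F)&=L^4\int_{\mathbb R^8}e^{2itA\cdot B}F,\\
m^2_t(F)&=\gamma\int_{\mathbb R^8}\delta(2A\cdot B)\,e^{2iht(A\cdot b+a\cdot B)}F,\\
m^3_t(F)&=\iint e^{2ih^2ta\cdot b}F(0,a,0,b)\,da\,db .
\end{aligned}
$$
We have $\mathcal Ig=\sum_K\int\tilde g(K,\xi)e^{i(K+h\xi)\cdot x}d\xi$. The identity $|k|^2-|k+A|^2+|k+A+B|^2-|k+B|^2=2A\cdot B$ then gives
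$$
e^{-it\Delta}\big(|e^{it\Delta}\mathcal Ig|^2e^{it\Delta}\mathcal Ig\big)=\mathcal I\,\mathcal N[m_t](g).
$$
By uniqueness for (1) in $C_tH^2$, on the plane or the torus, we have $v=\varepsilon\mathcal If$ whenever $f$ is a Schwartz solution of
$$
i\dot f=\varepsilon^2\mathcal N[m_t](f),\qquad f(0)=f_0. \tag{7}
$$

In the variable $y$, with $U=e^{ih^2t\Delta_y}$ and $g_A(k,y)=g(k+A,y-2htA)$, the nonlinearity reads
$$
\mathcal N[m_t](g)=\sum_{A,B}e^{2itA\cdot B}\,U^{-1}\big(Ug_A\,\overline{Ug_{A+B}}\,Ug_B\big). \tag{8}
$$
The same computation shows that $\Phi^i$ is the flow of the kernel $\varepsilon^2m^i_t$.

Lemma 6 applies to $m_t$, $m_t^1$ and $m_t^3$. It also applies to $m^2_t$ after writing $\delta(2A\cdot B)=\frac1{2\pi}\int e^{2isA\cdot B}ds$. Together with (5), it yields
$$
[m_t]=m_t(\phi),\qquad [m^i_t]=m^i_t(\phi)=\frac{C_i\,c_i}{1+4\omega_i^2t^2}, \tag{9}
$$
with absolute constants $C_i$.

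**Proposition 9.** *There is $j_0$ such that, for large $L$, all $0\le h\le1/L$ and all $t>0$,*
$$
\Big[\int_0^t(m_s-m^1_s-m^2_s-m^3_s)\,ds\Big]_{j_0}\lesssim d(t),\qquad\quad \varepsilon^2\int_0^t[m_s]\,ds\lesssim\Lambda(t).
$$

*Proof.* The second bound follows by testing the first on $\phi$ and using (9) and (2).

For the first, take a test function $F$. All constants below involve finitely many of its seminorms. Let
$$
F_\rho(A,B,\alpha,\beta)=\iint e^{i\alpha\cdot a+i\beta\cdot b+2i\rho a\cdot b}F\,da\,db,
$$
$$
H_t(A,B)=F_{h^2t}(A,B,2htB,2htA),\qquad H_t^0(A,B)=F_0(A,B,2htB,2htA).
$$
Then $m_t(F)=\Theta_{H_t}(t)$, $m^2_t(F)=\gamma\mathfrak s(H^0_t)$ and $m^3_t(F)=H_t(0,0)$.

**Times $t\le L/h$.** The kernel $m^3$ contributes $O(t)=O(L\bar t)$. We split the rest as
$$
(m_t-m^1_t-m^2_t)(F)=\mathcal D_t(H_t)+\gamma\,\mathfrak s(H_t-H_t^0)+\big(L^4R_{H_t}(t)-m^1_t(F)\big). \tag{10}
$$

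Cover $[0,L/h]$ by the block $[0,1/h]$, on which we set $r=1$, and the blocks $[r/h,2r/h]$ for dyadic $1\le r<L$. When $h=0$ there is only the first block. On all blocks $\rho=h^2t\le2$, so $F_\rho$ and $\partial_\rho F_\rho$ are bounded in $\mathcal S$. Also $r^{-2}+(2ht/r)^2\asymp1$ and $h\le1/r$. Consequently, in $\mathcal S(\mathbb R^4)$,
$$
H_t(\cdot/r)=O(1),\qquad \partial_tH_t(\cdot/r)=O(h/r),\qquad (H_t-H_t^0)(\cdot/r)=O(h^2t). \tag{11}
$$

*First term of (10).* On each block, integrate by parts against the primitive $\int_0^t\mathcal D_s\,ds$, using (6) and (11). The first block contributes $O(L^2\bar t\,\ell(\bar t))$. The other blocks occur only if $t>1/h$, and they contribute at most
$$
C\sum_{r\text{ dyadic}}\frac{L^2}{hr}\big(\ell(1/h)+\log r\big)\lesssim\frac{L^2}h\,\ell(1/h).
$$

*Second term.* By (11) and the scaling of $\mathfrak s$, it is $O(\gamma h^2t\langle ht\rangle^{-2})$. Its integral is at most
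$$
C\gamma\log(1+h^2t^2)\lesssim\gamma h\bar t\log L\lesssim L^2\bar t .
$$

*Third term.* A change of variables gives $L^4R_{H_t}(t)=m^1_t(F^h)$, where $F^h=F(A-ha,a,B-hb,b)$. Since $F^h-F=O(h)$ in $\mathcal S$, (9) bounds the integral by $ChL^4\min(t,1)\lesssim d(t)$.

**Times $t\ge L/h$.** Now $d(t)\gtrsim L^2/h$. By (9),
$$
\int_{L/h}^\infty\big([m^1_s]+[m^2_s]\big)ds\lesssim hL^3+\frac{\gamma}{hL}\lesssim \frac{L^2}h .
$$
It remains to bound $(m_t-m^3_t)(F)=\sum_{(A,B)\ne0}H_t(A,B)$ for $F=\phi_z$. Put $\tau=ht\ge L$ and $D=1+4h^2\tau^2$. After centring the Gaussian in $(a,b)$, formula (5) applies with $(\alpha,\beta)=2\tau(B,A)+O(\sqrt D\,|z|)$. Hence
$$
|H_t(A,B)|\lesssim\frac{\langle z\rangle^6}{D}\Big(\frac{\sqrt D}{\tau|(A,B)|}\Big)^6 .
$$
Summing over the nonzero lattice points and using $hL\le1$, we get
$$
[m_t-m^3_t]_6\lesssim(1+h^4\tau^4)(L/\tau)^6\lesssim(L/\tau)^2 .
$$
The integral of this over $t\ge L/h$ is $O(L/h)$. ∎

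## 5. Proofs of the deterministic results

**Lemma 10.** *Let $\mathcal B\subset\mathcal S$ be bounded, and let $\Lambda(T)\le M$. For $i=1,3$, the functions $\Phi^i_tg$, with $g\in\mathcal B$ and $t\le T$, exist and are bounded in $\mathcal S$ in terms of $M$ and $\mathcal B$. The same holds for $i=2$ if $hT\le c$ or $\kappa_2\le c$, where $c=c(M,\mathcal B)>0$.*

*Proof.* Schwartz solutions exist locally, so a priori bounds suffice.

*Case $\omega_iT\le c\le1$.* Then $\varepsilon^2c_iT\le M$. Consider first the flow of the frozen kernel $\varepsilon^2m^i_0$. For $i=1,3$ it is $w\mapsto we^{-i\varepsilon^2c_it|w|^2}$, which is bounded in $\mathcal S$.

For $i=2$ it is the CR flow with parameter $y$, run for a time at most $M$. As in [FGH],
$$
(\mathcal T(g_1,g_2,g_3),g_4)=C\iint w_1\overline{w_2}w_3\overline{w_4}\,dx\,dt,
$$
where $w_l$ is the free Schrödinger wave with Fourier data $g_l$. Thus the $L^2_k$ norm is conserved for each $y$. By the $L^4$ Strichartz estimate, $\mathcal T$ is bounded on $L^2_k$. The operators $k$, $\partial_k$ and $\partial_y$ obey a Leibniz rule on $\mathcal T$, up to signs. Induction on the number of these operators and Gronwall's inequality bound all Schwartz seminorms, including the decay in $y$.

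Next, $m^i_t(F)=m^i_0(e^{i\omega_itq_i}F)$ for a fixed real quadratic form $q_i$. So $[m^i_t-m^i_0]_{j_0}\lesssim c_i\omega_it$ for some $j_0$. Lemma 7 applies with $\delta\lesssim Mc$, and settles this case if $c$ is small.

*Case $\omega_iT>c$, with $i=1,3$.* Now $\kappa=\kappa_i\le M/c$. After rescaling time, the equation is $i\partial_tw+\Delta w=\kappa|w|^2w$ on $\mathbb R^2$, with a parameter $\lambda\in\mathbb R^2$. Let $J=x+2it\nabla$. The energy and the pseudoconformal quantity are conserved [Ca, §7.2]:
$$
\|\nabla w\|_{L^2}^2+\tfrac\kappa2\|w\|_{L^4}^4,\qquad \|Jw\|_{L^2}^2+2\kappa t^2\|w\|_{L^4}^4 .
$$
They give $\kappa\|w\|^4_{L^4_{t,x}}\lesssim1$, uniformly in $\lambda$. So for each $\lambda$ we can split $[0,\infty)$ into $O(1)$ intervals on which $\kappa\|w\|_{L^4_{t,x}}^2$ is small.

The operators $\nabla$, $J$ and $\partial_\lambda$ commute with $i\partial_t+\Delta$ and obey a Leibniz rule on $w\bar ww$, up to signs. Let $Z$ be a product of them. The Strichartz estimate from $L^{4/3}_{t,x}$ to $L^\infty_tL^2_x\cap L^4_{t,x}$, and induction on the length of $Z$, give
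$$
\|Zw\|_{L^\infty_tL^2_x\cap L^4_{t,x}}\lesssim_{Z,j}\langle\lambda\rangle^{-j}\quad\text{for all }j.
$$
Thus $e^{-it\Delta}w$ is bounded in $\mathcal S(\mathbb R^4)$.

*Case $i=2$, $\kappa_2\le c$.* By (9), $\varepsilon^2\int_0^\infty[m^2_t]\,dt\lesssim c$. So the solution is global and bounded in $\|\cdot\|_0$, and Lemma 7(a) applies. ∎

### Proof of Theorem 1

The last assertion follows from Lemma 10.

Put $t_1=\min(T,L)$ and $t_2=\min(T,L/h)$, and let $I_1=[0,t_1]$, $I_2=[t_1,t_2]$, $I_3=[t_2,T]$. We claim that
$$
\int_{[0,T]\setminus I_i}[m^i_t]\,dt\lesssim d(T),\qquad i=1,2,3. \tag{12}
$$
This follows from (9):

- For $i=1$, the integral vanishes unless $T>L$, and then it is $O(L^3)$.
- For $i=2$, the interval $I_1$ contributes $O(\gamma t_1)$, and $\gamma t_1\lesssim L^2t_1\ell(t_1)\le d(T)$. The interval $I_3$ matters only if $T>L/h$, and then it contributes $O(\gamma/(hL))=O(L^2/h)$.
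- For $i=3$, the integral is $O(t_2)=O(L\bar T)$.

Now place three copies of $[0,T]$ one after another. If $T=\infty$, all kernels are integrable, and we first reparametrize each copy by a finite interval. On the $i$-th copy set
$$
\nu=\varepsilon^2m^i,\qquad \nu'=\varepsilon^2m\,\mathbf 1_{I_i}.
$$
The flow of $\nu$ sends $f_0$ to $\Phi^3_T\Phi^2_T\Phi^1_Tf_0$. It stays bounded, by Lemma 10, (H) and Lemma 7(a). The flow of $\nu'$ is the flow of (7) with pauses inserted, so it sends $f_0$ to $f(T)$.

By (9) and Proposition 9, $\int([\nu]+[\nu'])\lesssim M$. On the $i$-th copy,
$$
\varepsilon^{-2}(\nu'-\nu)=(m-m^1-m^2-m^3)\mathbf 1_{I_i}+\sum_{l\ne i}m^l\mathbf 1_{I_i}-m^i\mathbf 1_{[0,T]\setminus I_i}.
$$
Proposition 9 and (12) bound the primitive of $\nu'-\nu$ by $C\varepsilon^2d(T)$ in $[\cdot]_{j_0}$. By (2), this is small for large $L$. Lemma 7(b) completes the proof. ∎

### Proof of Corollary 2

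Since $\Lambda=\Lambda(t)\to0$, Proposition 9 and Lemma 5 give a solution of (7) on $[0,t]$ with $\|f-f_0\|_j\lesssim\Lambda$. Inserting this in Duhamel's formula and using Proposition 9 again, we get, in $\mathcal S$,
$$
f(t)-f_0=-i\varepsilon^2\sum_{i=1}^3\int_0^t\mathcal N[m^i_s](f_0)\,ds+O\big(\Lambda^2+\varepsilon^2d(t)\big).
$$
The error is $o(\Lambda)$ by (2).

We have $\langle\mathcal Ig\rangle_{K,\sigma}=\mathcal Og$, where
$$
\mathcal Og=\sum_{K'\in\mathbb Z_L^2}\int\phi\Big(\frac{K'-K+h\xi}\sigma\Big)\,\tilde g(K',\xi)\,d\xi. \tag{13}
$$
The sum of the weights over $K'$ is $O(1)$, uniformly in $\xi$. For fixed $\xi$, the weight at $K'=K$ tends to $1$ and the sum of the others tends to $0$. By dominated convergence, $\mathcal Og=g(K,0)+o(1)$, uniformly in $K$ and on bounded subsets of $\mathcal S$. Apply this to $g=(f(t)-f_0)/\Lambda$.

It remains to evaluate the three terms at $(K,0)$. The first is $L^4R_{H_K}(s)$. In the second, the three envelopes give $e^{-2h^2s^2(|A|^2+|A+B|^2+|B|^2)}$, and $A\cdot B=0$. For the third, the formula $e^{i\rho\Delta}e^{-z|y|^2}=(1+4i\rho z)^{-1}e^{-z|y|^2/(1+4i\rho z)}$ gives
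$$
e^{-i\rho\Delta}\big(|e^{i\rho\Delta}\phi|^2e^{i\rho\Delta}\phi\big)(0)=\frac1{(1+2i\rho)(1-6i\rho)} .
$$
Finally, (3) follows from $\int_0^tR_H=\pi\mathfrak s(H)+i\,\mathrm{p.v.}\iint H/(2A\cdot B)+O(1/t)$. ∎

### Proof of Corollary 3

Apply Theorem 1 with $h=0$, $T=t$ and $f_0=\eta(k)\phi(y)$. All flows then act pointwise in $y$, and we evaluate at $y=0$. We have $\Lambda(t)\le3M$. Since $t\ell(t)$ is increasing,
$$
\varepsilon^2d(t)\lesssim\frac{\log(2+\kappa\log L)}{\log L}.
$$
By (9) and Lemma 7(a), $\Phi^3_t$ differs from the identity by $O(\varepsilon^2t)=O(1/\gamma)$, and $\Phi^1_tf_0-\Phi^1_\infty f_0=O(\kappa/t)$. The map $\Phi^2_t$ is Lipschitz in each norm on bounded subsets of $\mathcal S$, by Lemmas 5 and 10 and Gronwall's inequality. This proves the estimate.

Next, in $\mathcal S$,
$$
\eta_+(k)=\eta(k)-i\kappa\int_0^\infty R_{H_k}+O(\kappa^2).
$$
So $\eta_+\to\eta$ as $\kappa\to0$. For $\eta=\phi$, the integral has real part $\pi\mathcal T(\phi)(k)>0$. Hence $\eta_+\ne\eta$ for small fixed $\kappa$, and the usual approximation fails already at $t=L$. ∎

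## 6. Proof of Theorem 4

The hypotheses imply $hL^4\le1$ and $\sigma L\le h^{1/2}$. Put $Y=L^4t+\gamma t^2$.

**Step 1: higher orders.** Consider (7) for $k\in\mathbb Z_L^2$ only, with data $\eta(K)e^{i\theta_K}\phi(y)$. In the convolution algebra $\ell^1_KL^1_\xi$, these data have norm $O(L^2)$. Since $\varepsilon^2L^4t\le c$, the Picard series $f=\sum_p\varepsilon^{2p}f^{(p)}$ converges. It gives the solution of (1), by uniqueness in $C_t\mathcal FL^1$. Therefore
$$
\mathbb E|\langle v(t)\rangle_{K,\sigma}|^2=\varepsilon^2\sum_{p\ge0}\varepsilon^{2p}E_p,\qquad E_p=\sum_{p_1+p_2=p}\mathbb E\big[\mathcal Of^{(p_1)}\,\overline{\mathcal Of^{(p_2)}}\big].
$$

The term $E_p$ is a sum over at most $C^p$ pairs of ternary trees with $2p+2$ leaves in total. The time integrals have volume at most $t^p$. Each leaf carries a momentum in $\mathbb Z_L^2\cap\operatorname{supp}\eta$ and a fixed integrable Gaussian in $\xi$. All remaining factors are unimodular, except the two weights from (13).

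Sum one leaf of each tree against the corresponding weight. This gives $|E_p|\le C(CL^4t)^p$.

Alternatively, the expectation vanishes unless the conjugated and unconjugated leaves can be paired with equal momenta. There are $(p+1)!$ pairings, each with $p+1$ momenta. Each tree has an odd number of leaves, so some pair joins the two trees. Summing its momentum against one weight gives $|E_p|\le C(p+1)!\,(CL^2t)^p$.

Use the second bound for $3\le p\le L$, where $(p+1)!\,L^{-2p}\le24L^{-6}$, and the first for $p>L$. For small $c$ we obtain
$$
\sum_{p\ge3}\varepsilon^{2p}|E_p|\lesssim(\varepsilon^2L^2t)^3\lesssim\varepsilon^4L^2t^2=o(\varepsilon^4Y).
$$

**Step 2: envelopes, and the term $E_1$.** Let $p\le2$. If $K'\ne K$ in (13), then either $|\xi|\ge1/(2hL)$ or the weight is at most $e^{-1/(8h)}$. Such terms are $O(h^j)$ for every $j$, even after summation and time integration. We discard them.

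Fix a tree, its times and its leaf momenta. By (8), the dependence on $y$ is an envelope $\Psi=\Psi^0+O(h^2t)$ in $\mathcal S$, where $\Psi^0$ is obtained by deleting every $U^{\pm1}$. The function $\Psi^0$ is real. It is a product of translates of $\phi$, with shifts that are linear in the momenta with coefficients $O(ht)$.

The remaining part of (13) is $\int\phi(h\xi/\sigma)\tilde\Psi(\xi)\,d\xi$. It is real when $\Psi$ is real, and it equals $\Psi(0)+O(h^2/\sigma^2)$.

In $E_1=2\operatorname{Re}\mathbb E\big[\overline{\mathcal Of^{(0)}}\,\mathcal Of^{(1)}\big]$, only the $O(L^2)$ terms with $A=0$ or $B=0$ survive. With $\Psi^0$ in place of $\Psi$, each is purely imaginary before the real part is taken. Hence
$$
E_1=O(h^2L^2t^2).
$$

**Step 3: the term $E_2$.** It contains $O(L^4)$ nonzero double time integrals. Replacing each observed envelope by $\Psi^0(0)$ costs
$$
O\big(L^4t^2(h^2t+h^2/\sigma^2)\big)=O\big((ht)^2L^4t+L^2t^2\big)=o(Y).
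$$

We may also compute the expectation by Wick's rule. That rule is exact unless two of the three pairs carry the same momentum. This affects $O(L^2)$ terms and costs $O(L^2t^2)=o(Y)$.

There are 6 pairings in $|f^{(1)}|^2$ and 18 in $\overline{f^{(0)}}f^{(2)}$. They form three groups of eight. Put
$$
V_K(s,y)=2\sum_{J\in\mathbb Z_L^2}n(J)\,\phi\big(y+2hs(K-J)\big)^2 .
$$

*(a) At each of the two vertices, two sibling leaves are paired.* These pairings contribute
$$
n(K)\Big[\Big(\int_0^tV_K(s,0)\,ds\Big)^2-2\int_0^t\!\!\int_0^sV_K(s,0)V_K(s',0)\,ds'\,ds\Big]=0 .
$$

*(b) The factor $\overline{f^{(0)}}$ is paired with a leaf attached to the root of $f^{(2)}$.* Summed over trees, the other two children of the root give $2\operatorname{Re}\mathbb E\big[f_J^{(1)}\overline{f_J^{(0)}}\big]$, at a common momentum $J$ and a common point $y$. With the $U$'s deleted, this expectation is $-in(J)\phi(y)^2\int_0^sV_J(s',y)\,ds'$, which is purely imaginary. So this group contributes zero.

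*(c) The remaining pairings.* Two of them lie in $|f^{(1)}|^2$ and give $n_1n_2n_3$. Each of the three trees of $f^{(2)}$ has two more. They give $-n_0n_2n_3$, $+n_0n_1n_3$ and $-n_0n_1n_2$, according as the first, second or third child of the root is expanded. In each case the phase is $e^{2i(s-s')A\cdot B}$, where $s,s'$ are the two vertex times. If the envelopes are replaced by $1$, the total is
$$
4\operatorname{Re}\int_0^t\!\!\int_0^s\Theta_{Q_K}(s-s')\,ds'\,ds. \tag{14}
$$

On the relevant compact set of $(A,B)$, the envelope factors are $1+O(ht)$ in every $C^j$ norm. Lemma 6 gives $|\Theta_H(s)|\lesssim\|H\|_0\,\Theta_\phi(s)$. By Proposition 8, replacing the envelopes by $1$ therefore costs at most
$$
Cht\int_0^t\!\!\int_0^s\Theta_\phi(s-s')\,ds'\,ds\lesssim htY=o(Y).
$$

Since $Q_K$ is real, $\operatorname{Re}\int_0^sR_{Q_K}=\pi\mathfrak s(Q_K)+O(\langle s\rangle^{-1})$. Proposition 8 now evaluates (14) as
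$$
(4\pi L^4t+2\gamma t^2)\,\mathfrak s(Q_K)+O\big(L^4\log t+L^2t^2\ell(t)\big).
$$
The error is $o(Y)$, by (2) and because $t\to\infty$. Combining the three steps proves the theorem. ∎
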